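# ETH-Tight Algorithm for Rectilinear Steiner Tree in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Rectilinear Steiner Tree problem: connect $n$ given points in the plane by horizontal and vertical segments of minimum total length. We give a deterministic algorithm that runs in $2^{O(\sqrt n)}$ time, up to a factor polynomial in the bit length of the coordinates. The previous bound was $2^{O(\sqrt n\log n)}$, due to Fomin et al. [SoCG 2016]. Under the exponential-time hypothesis, the new exponent is optimal up to a constant factor.

## 1 Introduction

Rectilinear Steiner Tree is a basic problem of geometric network design. The input is a set $P$ of $n$ points in the plane, called *terminals*. The task is to find a shortest connected union of horizontal and vertical segments that contains $P$. The problem arises in wire routing and is NP-hard [13]. Some optimal tree lies on the grid formed by the lines through the terminals [14], so the Dreyfus–Wagner algorithm [11] solves the problem in $3^n n^{O(1)}$ time. The book [8] surveys much of the later work.

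We are concerned with the worst-case complexity of exact algorithms. Deneen, Shute and Thomborson [9] obtained a running time of $2^{O(\sqrt n\log n)}$ for random inputs. Fomin, Kolay, Lokshtanov, Panolan and Saurabh [12] achieved this bound on all inputs, and to our knowledge it has not been improved. In the other direction, Kisfaludi-Bak, Nederlof and Węgrzycki [19] ruled out $2^{o(\sqrt n)}$ time under the exponential-time hypothesis (ETH).

Such logarithmic gaps have been closed for several related problems. De Berg, Bodlaender, Kisfaludi-Bak and Kolay [3] solved Euclidean TSP in the plane in $2^{O(\sqrt n)}$ time. ETH-tight algorithms are known for many problems on geometric intersection graphs [4], and An and Oh [2] added Cycle Packing on unit disk graphs to this list. For Rectilinear Steiner Tree the gap has remained. An edge of a tour is determined by its two endpoints, whereas the position of a short piece of a Steiner tree can be dictated by a distant terminal. The difficulty appears even for sparse point sets in a strip of width $\delta$, for which Alkema and de Berg [1] obtain $n^{O(\sqrt\delta)}$ time.

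**Our Result.** We close the gap.

**Theorem 1.** *Given $n$ points in the plane with integer coordinates in $[0,2^L]$, a shortest rectilinear Steiner tree can be computed deterministically in $2^{O(\sqrt n)}L^{O(1)}$ time.*

The starting point is the decomposition technique of An and Oh [2]. They give each part of a planar structure a weight that is logarithmic in the number of choices it causes, following [4]. They then cut the structure recursively along cycles whose weight is bounded by the Euclidean norm of the weight vector. Their separator theorem builds on Djidjev [10] and on Har-Peled and Nayyeri [15].

In [2], the weighted graph is computed from the input. We apply the technique to a graph that depends on the *unknown* optimal tree, and we use the weights as description lengths. The algorithm never constructs the separators. It finds them by trying all bit strings of length $O(\sqrt n)$.

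We also use four older ideas:

- Decomposing the union of an unknown optimum and a known structure goes back to Klein and Marx [20] and is used in [12].
- Our partition of the plane is a variant of the quadtree subdivisions of [5, 16].
- Numbering a planar graph so that neighbors differ by numbers with few bits is due to Blandford, Blelloch and Kash [6].
- Connectivity is handled by the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof [7].

Appendix A gives a further application of the partition, a single-exponential algorithm for the Euclidean Steiner tree problem.

## 2 Overview of the Algorithm

By a theorem of Hwang [17], there is an optimal tree $T$ that consists of *spines* and *legs*. A spine is a path with at most one bend between two terminals. A leg is a straight segment from a terminal to a spine.

### 2.1 The Usual Approach and Its Obstacles

One would like to cut the plane recursively along curves that cross $T$ only $O(\sqrt n)$ times, guess what happens on each curve, and combine the parts by dynamic programming. Three things can each cost a factor $2^{\Theta(\sqrt n\log n)}$.

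**First issue.** A spine can be long and carry many legs. To say where it crosses a curve, we have to name a terminal that may be far from the curve. A curve chosen in advance may cross $\sqrt n$ such spines.

**Second issue.** We could let the curve follow long spines instead of crossing them. But then the curve depends on $T$ and must itself be guessed. A direct description takes $\log n$ bits for each of its $\sqrt n$ parts.

**Third issue.** The dynamic program must know how the objects on the curve are connected on each side. There are too many partitions to list them all.

### 2.2 Our Methods

**Logarithmic weights on an unknown graph.** We partition a bounding square into $O(n)$ cells, each of which meets $O(1)$ spines and legs. We number the cells so that adjacent cells usually have close numbers. For the analysis, we overlay the cells with $T$ and contract every spine to a single vertex. The weight of a vertex is the logarithm of the range of cell numbers that it meets. A long spine is heavy, but it is counted only once, and the squares of all weights sum to $O(n)$. Hence there are separators of weight $O(\sqrt n)$. This resolves the first issue.

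**Separators with short descriptions.** Our separators consist of a constant number of paths. Along a path, each vertex can be described relative to the previous one, with a number of bits proportional to their weights. All separators on one branch of the recursion can then be described with $O(\sqrt n)$ bits in total. Another $O(\sqrt n)$ bits determine which terminals belong to a subproblem. This resolves the second issue, and the rank-based method resolves the third.

## 3 Preliminaries

We assume $n\ge 2$ and $L\ge1$, and we fix a terminal $p_0$. Logarithms are binary. A vertex set of a graph is *connected* if it induces a nonempty connected subgraph. For a vertex set $D$, we write $N(D)$ for the set of its neighbors outside $D$. For vertex weights $c$, let $c(D)=\sum_{v\in D}c(v)$ and $c^2(D)=\sum_{v\in D}c(v)^2$.

We use two forms of the planar separator theorem. The second is the fundamental-cycle lemma from its proof.

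**Theorem 2** (Lipton and Tarjan [21]).

*(a) The vertices of a planar graph with $r$ vertices can be split in polynomial time into sets $V_1,V_0,V_2$ such that $|V_0|=O(\sqrt r)$, $|V_1|,|V_2|\le 2r/3$, and no edge joins $V_1$ to $V_2$.*

*(b) Suppose a connected planar graph has nonnegative vertex masses and a rooted spanning tree. Then there are two tree paths starting at the root whose removal leaves only components with at most $2/3$ of the total mass.*

### 3.1 Geometric Tools: Spines and the Map

A *network* is a connected union of finitely many horizontal and vertical segments that contains $P$. Let $\mathrm{OPT}$ be the minimum length of a network. A *spine* is a rectilinear path with at most one bend between two distinct terminals, its *ends*. Let $\mathcal B$ be the set of all $O(n^2)$ spines. We need the following part of Hwang's characterization of full components.

**Theorem 3** (Hwang [17]; see also [8]). *There is a tree $T$ that is a network of length $\mathrm{OPT}$ and has the following form. Cut $T$ at all terminals. Then each resulting subtree consists of one spine and, for each further terminal of the subtree, one horizontal or vertical segment that joins this terminal to the spine.*

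We fix such a tree $T$. The joining segments are its *legs*, and the endpoint of a leg on its spine is its *tip*. A *bar* is a leg or one of the at most two straight parts of a spine of $T$. Every bar has a terminal as an endpoint, and every terminal is an endpoint of at most four bars. Bars have integer endpoints and pairwise disjoint relative interiors.

The following partition is computed without knowing $T$. Two closed sets *touch* if they intersect. Two cells are *adjacent* if they share a boundary segment of positive length. We prove the theorem in Section 4.

**Theorem 4.** *In time polynomial in $n$ and $L$, one can partition a square $\Omega\supseteq[0,2^L]^2$ into closed axis-parallel rectangles $C_1,\dots,C_m$, called cells, with $m=O(n)$ and the following properties.*

- **(M1)** *No side of a cell lies on a line $x=a$ or $y=a$ with $a$ an integer, and each cell contains at most one terminal.*
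- **(M2)** *Each cell touches $O(1)$ cells.*
- **(M3)** *Each cell meets $O(1)$ bars.*
- **(M4)** *The sum of $\log^2(1+|i-j|)$ over all adjacent pairs $C_i,C_j$ is $O(n)$.*

We call this numbered partition the *map*.

### 3.2 States and Derivations

Let $G$ be the complete bipartite graph on $P$ and $\mathcal B$. A terminal has weight zero, and a spine has its length as weight. The edge $pb$ has as weight the rectilinear distance from the terminal $p$ to the spine $b$. A connected subgraph of $G$ that contains $P$ yields a network whose length is at most the total weight of its vertices and edges.

Let $\tau$ be the subgraph of $G$ formed by $P$ and the spines of $T$, in which each spine is joined to its two ends and to the terminals of its legs. It is connected, and its weight is at most $\mathrm{OPT}$.

A *state* is a pair $(U,Z)$ with $U\subseteq P$ and $p_0\in Z\subseteq P\cup\mathcal B$. A *partial solution* for $(U,Z)$ is a subgraph of $G$ that contains $U\cup Z$ and in which every component meets $Z$. Its *cost* is the weight of its edges and of its vertices outside $Z$. The following rules produce partial solutions.

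- **(R1)** The edgeless graph on $Z$ is a partial solution for $(\emptyset,Z)$.
- **(R2)** From $F$ for $(U,Z)$ and an edge $e$ of $G$ with both ends in $Z$, obtain $F+e$ for $(U,Z)$.
- **(R3)** From $F_1$ for $(U_1,Z)$ and $F_2$ for $(U_2,Z)$, obtain $F_1\cup F_2$ for $(U_1\cup U_2,Z)$.
- **(R4)** From $F$ for $(U',Z')$, obtain $F$ for $(U,Z)$, provided that $Z\subseteq Z'$, $U\subseteq U'\cup Z'$, and every component of $F$ meets $Z$.

A *derivation* is a sequence of applications of these rules. It is *clean* if $e\notin F$ in every use of (R2), and if $F_1$ and $F_2$ share no edge and no vertex outside $Z$ in every use of (R3). In a clean derivation, costs add up exactly.

The main technical statement is the following. We prove it in Sections 5 and 6, and deduce Theorem 1 from it in Section 7.

**Theorem 5.** *In $2^{O(\sqrt n)}L^{O(1)}$ time, one can compute a family $\mathcal S$ of $2^{O(\sqrt n)}$ states $(U,Z)$, each with $|Z|=O(\sqrt n)$, with the following property. The partial solution $\tau$ for $(P\setminus\{p_0\},\{p_0\})$ has a clean derivation with $O(n)$ steps whose states all belong to $\mathcal S$.*

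## 4 Construction of a Map with Linearly Many Cells

In this section, distances and diameters are measured in the $L_\infty$ metric. For a square $\sigma$, let $\lambda\sigma$ be the closed concentric square whose side is $\lambda$ times as long.

### 4.1 Tiles

Let $\Omega=[-2^L-\tfrac13,\ 3\cdot2^L-\tfrac13]^2$. Every terminal has distance at least $2^L$ from $\partial\Omega$. Call a square $\sigma$ *crowded* if $3\sigma$ contains at least two terminals. Starting from $\Omega$, we repeatedly split every crowded square into four equal squares. The squares that are not split are the *tiles*.

Squares of side at most $1/4$ are not crowded, and there are $O(n)$ crowded squares of each size. So there are $O(nL)$ tiles. Because of the offset $1/3$, no side of a tile lies on an integer line.

**Lemma 6.** *Let $\sigma$ be a tile of side $s$.*

*(a) The square $3\sigma$ contains at most one terminal, and $7\sigma$ contains at least two.*

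*(b) Every tile that touches $\sigma$ has side between $s/2$ and $2s$.*

*(c) The tile $\sigma$ meets at most $17$ bars.*

*Proof.* The tile is not crowded. Its parent $\pi$ is crowded and satisfies $3\pi\subseteq7\sigma$. This gives (a).

Suppose a tile of side at most $s/4$ touches $\sigma$. Its parent $\pi$ touches $\sigma$ and has side at most $s/2$, so $3\pi\subseteq3\sigma$. As $\pi$ is crowded, this contradicts (a). The upper bound in (b) follows by symmetry.

For (c), remove the part of $T$ in the interior of $3\sigma$. Add the boundary of $3\sigma$, and join the terminal inside, if there is one, to this boundary by a shortest segment. If $T$ meets $\sigma$, the result is a network. By optimality, the removed part has length at most $12s+1.5s$.

At most four bars end at a terminal in $3\sigma$. Every other bar that meets $\sigma$ has an endpoint outside $3\sigma$, and so has length at least $s$ in the interior of $3\sigma$. There are at most $13$ such bars. ∎

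### 4.2 Merging Tiles around Clusters

For a tile $\sigma$ of side $s$, let $A(\sigma)=P\cap9\sigma$. The tile is *quiet* if $A(\sigma)$ has diameter less than $s/2$, and *busy* otherwise. A set of the form $A(\sigma)$ with $\sigma$ quiet is a *cluster*.

A tile that contains a terminal is busy, since by Lemma 6(a) there is another terminal in $7\sigma\setminus3\sigma$.

Let $\sigma$ be quiet, let $A=A(\sigma)$, and let $\delta$ be the diameter of $A$. Some point of $A$ lies in $7\sigma$, and so has distance at least $s$ from $P\setminus A$. Therefore

$$\operatorname{dist}(A,P\setminus A)\ \ge\ s-\delta\ >\ s/2\ >\ \delta. \tag{1}$$

**Lemma 7.** *There are $O(n)$ busy tiles and $O(n)$ clusters.*

*Proof.* Order the terminals as $q_1,\dots,q_n$ so that each $q_i$ is farthest from its predecessors among the remaining terminals. Let $r_i$ be this distance, with $r_1=\infty$. The sequence $r_i$ is nonincreasing.

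Let $\sigma$ be a busy tile of side $s$, and let $j$ be the last index with $r_j\ge s/5$. Every terminal is within distance $s/5$ of one of $q_1,\dots,q_j$. The square $9\sigma$ contains two terminals at distance at least $s/2$. Hence $10\sigma$ contains two points $q_h,q_i$ with $h<i\le j$, and so $s/5\le r_i\le10s$. Charge $\sigma$ to $q_i$. Each terminal is charged by tiles of $O(1)$ sizes, and by $O(1)$ tiles of each size.

For the second bound, it suffices to show that the clusters form a laminar family. Otherwise there are clusters $A,A'$ and terminals $x\in A\cap A'$, $y\in A\setminus A'$ and $z\in A'\setminus A$. By (1) for $A$, the point $x$ is strictly closer to $y$ than to $z$. By (1) for $A'$, the opposite holds. ∎

For a cluster $A$, let $W_A$ be the union of the quiet tiles $\sigma$ with $A(\sigma)=A$. It contains no terminal.

**Lemma 8.** *The boundary of $W_A$ is contained in the boundaries of $O(1)$ tiles.*

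*Proof.* Fix $a\in A$. Let $\delta$ be the diameter of $A$, and let $\Delta$ be the distance from $a$ to $(P\setminus A)\cup\partial\Omega$. Consider a tile $\sigma$ of $W_A$ with side $s$. We have $s>2\delta$. We also have $s\le4\Delta$, by (1) and because $\Omega$ has side $4\cdot 2^L$. Since $a\in9\sigma$, the set $W_A$ has $O(1)$ tiles of each size.

Suppose that $4\delta<s<\Delta/20$. All points of $\sigma$ are within distance $5s$ of $a$, so $\sigma$ does not touch $\partial\Omega$. Let $\sigma'$ be a tile that touches $\sigma$, and let $s'\in[s/2,2s]$ be its side. All points of $9\sigma'$ are within distance $15s<\Delta$ of $a$, so $A(\sigma')\subseteq A$. The square $7\sigma'$ contains a terminal, which belongs to $A$, and $\delta<s'/2$. Thus $A(\sigma')=A$ and $\sigma'$ is quiet. So $\sigma$ does not meet the boundary of $W_A$.

Consequently, every tile of $W_A$ that meets this boundary has side in $(2\delta,4\delta]$ or in $[\Delta/20,4\Delta]$. There are $O(1)$ such tiles. ∎

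### 4.3 Proof of Theorem 4

Cut each $W_A$ along the lines through the sides of the tiles from Lemma 8. This splits $W_A$ into $O(1)$ rectangles. The cells are these rectangles and the busy tiles. By Lemma 7 there are $O(n)$ cells, and (M1) is immediate.

Call each busy tile and each set $W_A$ a *block*. The boundary of a block is covered by $O(1)$ tiles. By Lemma 6(b), a block therefore touches $O(1)$ blocks. Each block consists of $O(1)$ cells, so (M2) holds.

A bar that meets $W_A$ has an endpoint outside $W_A$, namely a terminal. So it meets the boundary of $W_A$. Lemmas 6(c) and 8 now give (M3).

It remains to number the cells. Their adjacency graph is planar and has bounded degree. Apply Theorem 2(a). Number $V_1$ recursively, then $V_0$ arbitrarily, then $V_2$ recursively. Charge each edge to the first call that puts one of its ends into $V_0$.

A call on $r$ vertices is charged for $O(\sqrt r)$ edges, and the two numbers on such an edge differ by less than $r$. The call thus contributes $O(\log^2(1+r)/\sqrt r)$ per vertex to the sum in (M4). The sizes of the calls that contain a given vertex decrease geometrically, so each vertex receives $O(1)$ in total. ∎

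## 5 Weighted Path Separators of a Planar Graph

We say that a graph $H$ has *connected boundaries* if $N(D)$ is connected whenever both $D$ and $V(H)\setminus D$ are connected. The next lemma is a variant of the weighted cycle separator theorem of An and Oh [2], and its proof uses their level sets. We need a version that allows zero weights and contracted graphs, so we give the whole argument.

**Lemma 9.** *Let $H$ be a connected planar graph with connected boundaries. Let $c$ be nonnegative vertex weights with $\rho=\sqrt{c^2(V(H))}>0$, and let $\mu$ be nonnegative vertex masses with total mass one. Then there are at most five paths in $H$, whose weights sum to at most $9\rho$, such that every component left after deleting their vertices has mass at most $2/3$.*

*Proof.* Fix a root $r$. Let $a(v)$ be the minimum weight of a path from $r$ to $v$, not counting the weight of $v$. Let $S$ be a corresponding shortest-path tree, so that $a(v)=a(u)+c(u)$ when $u$ is the parent of $v$. For $t\ge0$, partition the vertices into

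$$\mathrm{Near}(t)=\{v: a(v)+c(v)\le t\},$$
$$\mathrm{Mid}(t)=\{v: a(v)\le t<a(v)+c(v)\},$$
$$\mathrm{Far}(t)=\{v: a(v)>t\}.$$

A vertex $v$ belongs to $\mathrm{Mid}(t)$ for an interval of length $c(v)$. Hence $\int_0^\infty c(\mathrm{Mid}(t))\,dt=\rho^2$. For each integer $j\ge1$ we can therefore choose $t_j\in[j\rho,(j+1)\rho)$ with $c(\mathrm{Mid}(t_j))\le\rho$. Put $t_0=0$.

*Claim. For $j\ge1$ and every component $D$ of $\mathrm{Far}(t_j)$, the set $N(D)$ is the vertex set of a path of weight at most $\rho$.*

To prove the claim, write $t=t_j$. Since $c(r)\le\rho\le t$, the root lies in $\mathrm{Near}(t)$. Every other vertex outside $\mathrm{Far}(t)$ has its parent in $\mathrm{Near}(t)$. So both $\mathrm{Near}(t)$ and $\mathrm{Near}(t)\cup\mathrm{Mid}(t)$ are connected.

If $uv$ is an edge, then $a(v)\le a(u)+c(u)$. Hence every component of $\mathrm{Far}(t)$ has all its neighbors in $\mathrm{Mid}(t)$. It follows that $c(N(D))\le\rho$ and that $V(H)\setminus D$ is connected. By assumption, $N(D)$ is then connected.

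Every vertex of $N(D)$ has a neighbor in $D$ and a neighbor in $\mathrm{Near}(t)$. If some $v\in N(D)$ had three neighbors in $N(D)$, then these neighbors together with $\{v\}$, $D$ and $\mathrm{Near}(t)$ would form a $K_{3,3}$ minor. So $N(D)$ induces a path or a cycle, which proves the claim.

Let $j\ge1$ be the largest index for which $\mathrm{Far}(t_j)$ has a component $D^*$ of mass greater than $1/2$. If there is no such index, let $j=0$ and $D^*=V(H)$. In both cases, every component of $\mathrm{Far}(t_{j+1})$ has mass at most $1/2$.

Contract each component of $\mathrm{Far}(t_{j+1})$ to a vertex that carries its mass, and call the resulting graph $H'$. Restrict $S$ to the uncontracted vertices, and attach each contracted vertex to one of its neighbors as a leaf. This is a spanning tree of $H'$. Take the two root paths given by Theorem 2(b). We select the following paths of $H$:

1. the path through $N(D^*)$, if $j\ge1$;
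2. for each root path, its uncontracted vertices in $D^*$;
3. for each of the at most two contracted components $E$ on the root paths, the path through $N(E)$.

The function $a$ is nondecreasing along a root path. So each set in item 2 is empty or is a subpath on which $t_j\le a\le t_{j+1}$. Its weight is at most $t_{j+1}-t_j+\rho\le3\rho$. The total weight is at most $\rho+6\rho+2\rho$.

Let $X$ be a component left after deleting the selected paths. If $X$ misses $D^*$, its mass is less than $1/2$. Otherwise $X\subseteq D^*$. If $X$ meets one of the sets $E$ in item 3, then $X\subseteq E$, and its mass is at most $1/2$. In the remaining case, the image of $X$ in $H'$ is connected and avoids both root paths. Then its mass is at most $2/3$. ∎

## 6 Decomposition of an Optimal Tree with Short Descriptions

We now prove Theorem 5. The graph and the decomposition constructed in this section depend on $T$ and serve only the analysis.

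### 6.1 Step 1: Construction of the Weighted Graph

Draw the cell boundaries together with $T$. The vertices of this drawing are the corners of the cells, the endpoints of the bars, and the points where bars cross cell boundaries. Add straight edges until every bounded face is a triangle. Then subdivide every edge that is not part of $T$. Finally, put a new vertex inside each triangle and join it to all vertices on the boundary of that triangle.

The result is a triangulation $\Theta$ of $\Omega$ with the following properties. The first follows from (M2) and (M3).

- **(T1)** Each triangle lies in a cell, and each cell contains $O(1)$ vertices.
- **(T2)** Each edge with both ends on $T$ is part of $T$, and each triangle has a vertex that is not on $T$.

We partition the vertices of $\Theta$ into *classes*, and give each class a *support*.

- The class of a spine $b$ of $T$ consists of the vertices on $b$ other than its two ends. It is nonempty, because the ends lie in different cells. Its support is $b$.
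- The class of a terminal $p$ consists of $p$ and the vertices on the legs that start at $p$, other than their tips. Its support is the union of $p$ and these legs.
- Each vertex not on $T$ forms a *free* class. Its support is that point.

Every class is connected in $\Theta$. Let $H$ be the simple graph obtained by contracting each class to a vertex. It is connected and planar, and it has $O(n)$ vertices. We identify terminals and spines of $T$ with their classes. Then $\tau$ is a subgraph of $H$.

**Lemma 10.** *The graph $H$ has connected boundaries.*

*Proof.* Let $D$ and $V(H)\setminus D$ be connected, and let $D^\circ$ be the union of the classes in $D$. Both $D^\circ$ and its complement are connected in $\Theta$. So the edges between them form a minimal cut, that is, a cycle of the dual graph.

If two consecutive edges of this cycle lie on a common triangle, their ends outside $D^\circ$ are equal or adjacent. The cycle passes through the outer face at most once. Hence the neighborhood of $D^\circ$ is connected in $\Theta$. Its image in $H$ is $N(D)$. ∎

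For $x\in V(H)$, let $\mathcal M(x)$ be the set of cells that meet the support of $x$. Let $\operatorname{range}(x)$ be the difference between the largest and the smallest number of a cell in $\mathcal M(x)$. The weight of $x$ is

$$c(x)=\log\bigl(2+\operatorname{range}(x)\bigr).$$

Thus $1\le c(x)=O(\log n)$. By (T1), if $x$ and $y$ are adjacent in $H$, then $\mathcal M(x)$ and $\mathcal M(y)$ have a cell in common.

**Lemma 11.** *We have $c^2(V(H))=O(n)$.*

*Proof.* The support of $x$ is connected, so $\mathcal M(x)$ is connected in the adjacency graph of the cells. Take a path in $\mathcal M(x)$ from its smallest to its largest cell. Let $g_x$ be the largest difference of numbers across an edge of this path, or zero if the path has no edge. With $m_x=|\mathcal M(x)|$ we get $2+\operatorname{range}(x)\le(1+m_x)(1+g_x)$. Hence

$$c(x)^2\le 2\log^2(1+m_x)+2\log^2(1+g_x).$$

By (M1), (M3) and (T1), each cell belongs to $\mathcal M(x)$ for $O(1)$ vertices $x$. So the first terms sum to $O(\sum_x m_x)=O(n)$. For the same reason, each pair of adjacent cells determines $g_x$ for only $O(1)$ vertices $x$. By (M4), the second terms also sum to $O(n)$. ∎

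### 6.2 Step 2: Recursive Decomposition

A *call* receives a vertex set $Y$, a set of edges of $H[Y]$ called *links*, and a component $D$ of $H-Y$. We start with $Y=\{p_0\}$ and no links, and make one call for each component of $H-p_0$.

A call applies Lemma 9 to the whole graph $H$. It uses the weights $c$ on $D\cup Y$ and weight zero elsewhere. The masses are proportional to $c(v)^2$ on $D$ and are zero elsewhere.

Let $Y'$ be the union of $Y$ and the vertices of the resulting paths that lie in $D$. Every edge of these paths with at least one end in $D$ becomes a new link. Since $N(D)\subseteq Y$, both ends of a new link lie in $Y'$. We then make a call with $Y'$ and the enlarged set of links for each component of $H[D\setminus Y']$. Each of these is also a component of $H-Y'$.

We call a set *reachable* if it is $\{p_0\}$ or occurs as $Y'$ in some call.

**Lemma 12.** *Every reachable set $Y$ satisfies $c(Y)=O(\sqrt n)$. Moreover, $H[Y]$ has a spanning forest with $O(\log n)$ trees in which the sum of $c(x)+c(y)$ over all edges $xy$ is $O(\sqrt n)$.*

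*Proof.* In a call at depth $i$ we have $1\le c^2(D)\le(2/3)^i c^2(V(H))$. So the depth is $O(\log n)$ by Lemma 11.

Each call adds weight at most $9\sqrt{c^2(V(H))}=O(\sqrt n)$. This gives the rough bound $c(Y)=O(\sqrt n\log n)$. Since every weight is $O(\log n)$, we get $c^2(Y)=O(\sqrt n\log^2n)$.

Now use this bound in Lemma 9. In the weights used by a call at depth $i$, its paths have total weight at most

$$9\sqrt{c^2(D)+c^2(Y)}=O\!\left((2/3)^{i/2}\sqrt n+n^{1/4}\log n\right).$$

Summing over the $O(\log n)$ calls on a branch gives $O(\sqrt n)$. This proves the first statement.

Both ends of a new link lie in $D\cup Y$, where the call uses the true weights. A vertex has at most two edges on each path. So the sum of $c(x)+c(y)$ over the new links is at most twice the total weight of the paths. Over a branch, this sum is again $O(\sqrt n)$.

Finally, a maximal subpath inside $D$ is either one of the at most five whole paths, or is joined to $Y$ by a link. Each call therefore adds at most five components to the graph of links. A spanning forest of this graph has the required properties. ∎

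In particular $|Y|=O(\sqrt n)$, because all weights are at least one.

### 6.3 Step 3: Encoding the States

We give each $x\in V(H)$ a *label*. It records the type of $x$ and lists at most five cells of $\mathcal M(x)$, as follows.

- A free class lists all cells that contain its point.
- A spine lists the cells of its two ends, together with one bit that selects the bend.
- A terminal lists its own cell. For each of the four directions, it records whether a leg starts in that direction and, if so, lists the cell of the tip.

By (M1), the label of a terminal or spine identifies it. The label of a terminal does not give the exact lengths of its legs. This is essential, since each of the many legs of a long spine would otherwise have to pay for naming that spine.

Let $K(x)$ be the union of the support of $x$ and the listed cells. The set $K(x)$ is determined by the label. Indeed, a leg runs from its terminal in the recorded direction until it reaches the cell of its tip, and the rest of it lies in that cell. For a reachable set $Y$, let $K=\bigcup_{x\in Y}K(x)$.

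**Lemma 13.** *The set $\Omega\setminus K$ has $O(|Y|)$ components, and $K$ contains $O(|Y|)$ terminals. Two terminals in the same component of $\Omega\setminus K$ belong to the same component of $H-Y$.*

*Proof.* The set $K$ is a union of $O(|Y|)$ cells and $O(|Y|)$ bars. Draw these bars, the boundaries of these cells, and $\partial\Omega$. Two bars meet only at an endpoint of one of them, and each cell meets $O(1)$ bars. So the drawing has $O(|Y|)$ vertices, and hence $O(|Y|)$ faces. This bounds the number of components. Every terminal in $K$ lies in a listed cell, which gives the second bound.

Let $Y^\circ$ be the union of the classes in $Y$. We claim that every vertex, edge or triangle of $\Theta$ whose vertices all lie in $Y^\circ$ is contained in $K$.

If one of these vertices is free, the simplex lies in a cell that contains this vertex, and that cell is listed. Otherwise, by (T2), the simplex is a vertex or an edge of $T$. A vertex lies in the support of its class. An edge on a spine has an end in the class of that spine, and an edge on a leg has an end in the class of the terminal of that leg. In either case, the edge lies in the support of a member of $Y$. This proves the claim.

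Now let $z\in\Omega\setminus K$. By the claim, the smallest simplex that contains $z$ has a vertex outside $Y^\circ$. All such vertices of this simplex are pairwise adjacent, so they lie in one component of $\Theta-Y^\circ$. Assign this component to $z$.

For every point close enough to $z$, the smallest simplex containing it has the simplex of $z$ as a face. The assignment is therefore locally constant, and hence constant on each component of $\Omega\setminus K$. So two terminals in such a component are joined by a path in $\Theta-Y^\circ$. This path maps to a walk in $H-Y$. ∎

**Lemma 14.** *There are an absolute constant $\gamma$ and a polynomial-time decoder with the following property. Let $Y$ be reachable, and let $D$ be any union of components of $H-Y$. Then the decoder, given $P$, the map and a suitable string of at most $\gamma\sqrt n$ bits, outputs the state $(D\cap P,\ Y\cap V(\tau))$.*

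*Proof.* We write an integer $d$ with $O(\log(2+|d|))$ bits, using a prefix-free code. Root the forest from Lemma 12, and let $\iota(x)$ be the number of the first cell in the label of $x$. The string has the following parts.

1. The shape of the forest, written as balanced parentheses. This takes $O(|Y|)$ bits.
2. The number $\iota(x)$ for each root $x$. This takes $O(\log^2n)$ bits in total.
3. The difference $\iota(x)-\iota(y)$ for each vertex $x$ with parent $y$. Since $\mathcal M(x)$ and $\mathcal M(y)$ intersect, its absolute value is at most $\operatorname{range}(x)+\operatorname{range}(y)$. It takes $O(c(x)+c(y))$ bits.
4. The rest of each label, with every cell number given relative to $\iota(x)$. This takes $O(c(x))$ bits for $x$.
5. One bit for each terminal in $K$, saying whether it belongs to $D$. Also one bit for each component of $\Omega\setminus K$, saying whether its terminals belong to $D$.

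Parts 1–4 determine all labels, and hence $Y\cap V(\tau)$ and $K$. The decoder can then compute the components of $\Omega\setminus K$ and order them by any fixed rule. By Lemma 13, part 5 is well defined, has $O(|Y|)$ bits, and determines $D\cap P$. By Lemma 12, the total length is $O(\sqrt n)$. ∎

### 6.4 Proof of Theorem 5

Compute the map, and run the decoder on all strings of at most $\gamma\sqrt n$ bits. Discard the strings that do not decode to a state, and let $\mathcal S$ be the set of the resulting states. The size of $Z$ is at most the length of the string. So the bounds on sizes and time hold.

For $Y$ and $D$ as in Lemma 14, let $F(D,Y)$ be the subgraph of $\tau$ whose vertex set is $(D\cup Y)\cap V(\tau)$ and whose edges are those with at least one end in $D$. Recall that $\tau$ is a connected subgraph of $H$, that $p_0\in Y$, and that $N(D)\subseteq Y$. Hence every component of $F(D,Y)$ meets $Y$. So $F(D,Y)$ is a partial solution for the state $(D\cap P,\ Y\cap V(\tau))$, and this state belongs to $\mathcal S$.

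We derive these graphs along the recursion, from the bottom up.

- The graph $F(\emptyset,Y)$ is given by (R1).
- If $D$ is a union of several components of $H-Y$, we add these components one at a time by (R3). All these steps are clean, and all intermediate states belong to $\mathcal S$ by Lemma 14.
- Suppose $D$ is the component of a call that extends $Y$ to $Y'$. Start from $F(D\setminus Y',Y')$. Use (R2) to add the edges of $\tau$ that have both ends in $Y'$ and at least one end in $D$. None of them is present yet. The resulting graph is $F(D,Y)$, and (R4) changes its state to the required one.

At the top we obtain $F(V(H)\setminus\{p_0\},\{p_0\})=\tau$.

Each call moves at least one vertex of its component into $Y'$, and each vertex is moved in at most one call. So there are $O(n)$ calls. Each edge of $\tau$ is added once. The derivation therefore has $O(n)$ steps. ∎

## 7 Algorithm for Rectilinear Steiner Tree

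We keep a table of partial solutions for each state of $\mathcal S$, and we repeatedly apply the rules to all tables.

### 7.1 Keeping the Tables Small

Let $\mathcal T$ be a set of partial solutions for $(U,Z)$, and let $F$ be a partial solution for the same state. We say that $\mathcal T$ *dominates* $F$ if the following holds. For every graph $J$ on the vertex set $Z$ such that $F\cup J$ is connected, there is $F'\in\mathcal T$ of cost at most that of $F$ such that $F'\cup J$ is connected.

Let $\widehat F$ be the graph on $Z$ that joins two vertices when they lie in the same component of $F$. Then $F\cup J$ is connected if and only if $\widehat F\cup J$ is connected. The next lemma is from [7]; we include its short proof.

**Lemma 15.** *Given $\mathcal T$, one can compute a subset of size at most $2^{|Z|}$ that dominates everything that $\mathcal T$ dominates. This takes $|\mathcal T|^{O(1)}2^{O(|Z|)}(nL)^{O(1)}$ time.*

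*Proof.* For a graph $J$ on $Z$, define a vector $u_J$ over $\mathrm{GF}(2)$, indexed by the sets $X$ with $p_0\in X\subseteq Z$. Its entry at $X$ is one if and only if no edge of $J$ leaves $X$. If $\widehat F\cup J$ has $q$ components, then the inner product of $u_{\widehat F}$ and $u_J$ is $2^{q-1}$ modulo two. So it is one exactly when $F\cup J$ is connected.

Scan $\mathcal T$ by nondecreasing cost, and keep $F$ if $u_{\widehat F}$ is linearly independent of the vectors kept so far. The vector of a discarded $F$ is a sum of kept vectors of no larger cost. If it has inner product one with $u_J$, then so does one of the summands. ∎

### 7.2 Dynamic Programming

Initially, the table of each state $(\emptyset,Z)\in\mathcal S$ contains the graph from (R1), and all other tables are empty.

In one *round*, we apply (R2), (R3) and (R4) in all possible ways to the current entries, whenever the resulting state belongs to $\mathcal S$. We add the results to the old entries and reduce each table by Lemma 15. There are $2^{O(\sqrt n)}$ tables with $2^{O(\sqrt n)}$ entries each. So a round takes $2^{O(\sqrt n)}L^{O(1)}$ time.

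**Lemma 16.** *Consider a clean derivation whose states belong to $\mathcal S$. From round $i$ on, the partial solution produced in its $i$-th step is dominated by the table of its state.*

*Proof.* We use induction on $i$. Adding entries and applying Lemma 15 both preserve domination. The statement is clear for (R1). For the other rules, let $J$ be a graph on $Z$ whose union with the produced partial solution is connected.

*Rule (R2).* Apply the induction hypothesis to $F$ and $J+e$. It gives an entry $F'$ such that $F'\cup J+e$ is connected. The round produces $F'+e$. Its cost is at most that of $F+e$, because $e\notin F$.

*Rule (R3).* Since $F_1$ and $F_2$ share only vertices of $Z$, the graph $F_1\cup(\widehat{F_2}\cup J)$ is connected. The hypothesis for $F_1$ gives an entry $F_1'$ such that $F_1'\cup\widehat{F_2}\cup J$ is connected. Then $F_2\cup(\widehat{F_1'}\cup J)$ is connected. The hypothesis for $F_2$ gives an entry $F_2'$ such that $F_2'\cup\widehat{F_1'}\cup J$ is connected.

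Thus $F_1'\cup F_2'\cup J$ is connected, and the round produces $F_1'\cup F_2'$. Its cost is at most the sum of the costs of $F_1$ and $F_2$. This sum is the cost of $F_1\cup F_2$, because the step is clean.

*Rule (R4).* Regard $J$ as a graph on $Z'$ by adding isolated vertices. The hypothesis gives an entry $F'$ for $(U',Z')$ such that $F'\cup J$ is connected. Every component of $F'$ meets $Z$, since otherwise it would be a component of $F'\cup J$ that misses $p_0$. So (R4) applies to $F'$. The costs of $F$ and $F'$ both increase by the weight of $Z'\setminus Z$. ∎

*Proof of Theorem 1.* Compute $\mathcal S$ by Theorem 5, and run as many rounds as the $O(n)$ bound on the length of the derivation. By Lemma 16, the table of $(P\setminus\{p_0\},\{p_0\})$ then dominates $\tau$. In particular, it has an entry of cost at most $\mathrm{OPT}$.

Every entry of this table is a connected subgraph of $G$ that contains $P$, and its cost equals its weight. Take a cheapest entry. Draw its spines, and draw a shortest rectilinear path for each of its edges. This gives a network of length at most $\mathrm{OPT}$, which is therefore optimal. The total time is $2^{O(\sqrt n)}L^{O(1)}$. ∎

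## A An Application of the Map to Euclidean Steiner Trees

A shortest Euclidean Steiner tree has straight edges. Its terminals have degree at most three, and its other vertices have degree three with angles of $120^\circ$. Cutting it at the terminals gives *full* subtrees, whose leaves are exactly their terminals [8]. Given the topology of a full subtree, one can construct its unique realization with these angles, or decide that there is none, with linearly many real operations [18]. There are $2^{\Theta(n\log n)}$ topologies. The map reduces the number that must be tried.

**Theorem 17.** *A shortest Euclidean Steiner tree of $P$ can be computed with $2^{O(n)}L^{O(1)}$ operations on a real RAM with square roots.*

*Proof.* Let $T_e$ be an optimal tree. We first show that each cell meets $O(1)$ of its edges.

Let $\sigma$ be a tile of side $s$. The replacement argument of Lemma 6(c) shows that $T_e$ has length at most $13.5s$ in the interior of $3\sigma$. By averaging, some concentric square between $\sigma$ and $3\sigma$ has at most $13$ points of $T_e$, and no vertex of $T_e$, on its boundary. Inside this square, $T_e$ is a forest with at most $14$ leaves and at most one vertex of degree two. So $O(1)$ edges meet $\sigma$.

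By Lemma 8, only $O(1)$ edges meet the boundary of a set $W_A$. Suppose that $k\ge 1$ vertices of $T_e$ lie in its interior. They all have degree three, and at most $k-1$ edges lie entirely in the interior. So at least $k+2$ of the edge ends at these vertices belong to edges that meet the boundary. Hence $k=O(1)$, and $O(1)$ edges meet $W_A$.

Now build a graph with a sufficiently large constant number of copies of each cell. Join two copies if their cells are equal or touch. By (M2), this graph has $O(n)$ edges. Identify each terminal with the first copy of its cell.

The graph contains a subdivision of $T_e$. To see this, give each nonterminal vertex a private copy of a cell that contains it, and route each edge through private copies of cells that it meets.

Enumerate all $2^{O(n)}$ subgraphs, and keep the trees that contain $P$. In each tree, suppress the nonterminal vertices of degree two and cut at the terminals. Discard the tree unless every part is a full topology with a realization. Each remaining candidate gives a tree that connects $P$, and one of them gives $T_e$. Output the shortest. ∎
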